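# When does the spectral sequence for string cohomology collapse?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bökstedt and Ottosen proved that their two spectral sequences for free loop spaces collapse for spheres at the prime 2, and asked whether this happens more generally. We prove that, for a finite complex and at any prime, collapse of either sequence forces the cohomology ring to be a complete intersection. For formal spaces we prove the converse: always for the non-equivariant sequence, and under explicit extra hypotheses for the equivariant one. In particular, both sequences collapse at every prime for all products of spheres and projective spaces.

## 1. Introduction

Fix a prime $p$ and take coefficients in $k=\mathbb F_p$. Throughout, $X$ is simply connected and $A=H^*X$ has finite type. The circle $\mathbb T$ acts on the free loop space $LX$. Bökstedt and Ottosen [BO1, Theorem 7.4] constructed strongly convergent spectral sequences

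$$\hat E_2^{-m,t}=H_m(A;\overline\Omega)^t\Rightarrow H^{t-m}(LX),\qquad E_2^{-m,t}=H_m(A;\ell)^t\Rightarrow H^{t-m}(LX_{h\mathbb T}),$$

whose $E_2$-terms are non-abelian derived functors. "Collapse" will mean collapse at $E_2$.

### Previous results

- Both sequences collapse if $A$ is polynomial, and if $X$ is a sphere and $p=2$ [BO1]. That paper asks whether collapse holds for a larger class of spaces.
- The sequence $\hat E$ was worked out for truncated polynomial algebras on one generator in [BO2, BO3].
- In [BO3], $H^*(L\mathbb CP^r_{h\mathbb T})$ is computed using Morse theory, and "preliminary computations" indicating that $E$ collapses for $\mathbb CP^r$ are reported.
- In algebra, Cortiñas [Co] proved that the Hodge spectral sequence for the Hochschild homology of a complete intersection degenerates. He proved the cyclic analogue in embedding dimension at most 2.

I know of no earlier necessary condition for the collapse of $E$ or $\hat E$.

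### New results

Algebras are connected and graded-commutative. **When $p=2$, all elements and all degrees are called even.** Thus the free algebra $S(V)$ is polynomial on the even part of $V$ and exterior on the odd part.

A *complete intersection* is a quotient of a finitely generated free algebra by a regular sequence of even homogeneous elements. Eliminating variables, we may take the presentation to be minimal.

An algebra concentrated in even degrees is *liftable* if it is the reduction of a flat, connected, graded, strictly commutative $\mathbb Z_p$-algebra with an endomorphism that lifts Frobenius and multiplies degrees by $p$. An example is $k[y]/(y^h)$.

The space $X$ is *formal* if $C^*(X;k)$ is quasi-isomorphic to $A$ as an associative dg algebra.

**Theorem 1.** Suppose $A$ is finite-dimensional and is not a complete intersection. Then neither $\hat E$ nor $E$ collapses. In each, infinitely many columns support nonzero differentials.

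This requires no hypothesis on $p$, on formality, or on the Steenrod operations.

**Theorem 2.** Suppose $X$ is formal and $A$ is a complete intersection. Then $\hat E$ collapses. So does $E$ in either of the following cases:

- (a) $A$ is even and liftable, with at most $2p-2$ generators.
- (b) $A$ is a tensor product of exterior algebras on odd generators and of even liftable complete intersections with at most $2p-3$ generators each.

**Theorem 3.** For any $X$ and $m$, if $E_2^{-m,*}$ consists of permanent cycles, then so does $\hat E_2^{-m,*}$.

**Corollary 4.** Let $X$ be a finite complex. Assume that $X$ is formal, or that $p$ is odd and $\dim X\le p$. Then

$$\hat E\text{ collapses}\iff A\text{ is a complete intersection}.$$

If moreover $A$ lies in even degrees $\le 4p-4$, these conditions are equivalent to the collapse of $E$.

**Corollary 5.** The following hold at every prime.

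1. Both sequences collapse for every finite product of spaces $S^n$ ($n\ge2$), $\mathbb CP^n$, $\mathbb HP^n$ and $\mathbb OP^2$.
2. Neither collapses for a finite suspension with $\dim\widetilde H^*X\ge2$.
3. For a closed simply connected 4-manifold, each collapses if and only if $b_2\le2$.

I do not decide the collapse of $E$ for every formal complete intersection, nor the collapse of either sequence for non-formal ones.

Theorem 1 is proved by comparing vanishing lines. We show that $\hat E_\infty$ always has one, whereas $\hat E_2$ can have one only if $A$ is a complete intersection.

## 2. Preliminaries

Write $V\preceq W$ if $\dim V\le\dim W$ in every bidegree. If a simplicial graded vector space $V$ has a filtration that is finite in each internal degree, then $\pi_*V\preceq\pi_*\operatorname{gr}V$. We write $P_+$ for the augmentation ideal of $P$, $QP$ for its indecomposables, and $\Gamma$ for divided powers.

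### 2.1. The spectral sequences

A *GEM* will be a simply connected simplicial $k$-vector space with finite homotopy groups. The Bousfield–Kan resolution $Y^\bullet$ of $X$ consists of GEMs, and $P_\bullet=H^*Y^\bullet$ is a simplicial resolution of $A$. The sequences $\hat E$ and $E$ are those of the simplicial cochain complexes $C^*(LY^\bullet)$ and $C^*(LY^\bullet_{h\mathbb T})$.

For $p=2$ put $\lambda a=Sq^{|a|-1}a$. For odd $p$ put $\lambda a=\mathcal P^{(|a|-1)/2}a$ and $\theta a=\beta\lambda a$ on odd classes, and $\lambda=0$ on even classes.

Let $Y$ be a GEM and $P=H^*Y$. We use three facts. The first is the Cartan–Serre computation; for the others see [BO1, §7] and [Ot].

- **(F1)** $P=\Lambda(x_i)\otimes k[\theta x_i,y_j]$ on primitive generators, with $x_i$ odd and $y_j$ even. The $k[\lambda]$-module $QP^{\rm odd}$ (for odd $p$), or $QP$ (for $p=2$), is free.
- **(F2)** $H^*LY=\overline\Omega(P)$ is the $P$-algebra generated by the values of a derivation $d$ of degree $-1$, subject to $(da)^p=d\lambda a$ and $d\theta a=0$. It has the $P$-basis $\prod(dx_i)^{a_i}\prod(dy_j)^{\epsilon_j}$, with $a_i<p$ and $\epsilon_j\le1$.
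- **(F3)** Let $H^*B\mathbb T=k[u]$. The associated graded of the $u$-adic filtration of $H^*(LY_{h\mathbb T})=\ell(P)$ is naturally
$$H(\overline\Omega(P)[u],ud)=\ker d\oplus\bigoplus_{j\ge1}u^jH(\overline\Omega(P),d).$$

We also use Kraines's theorem [Kr].

- **(K)** Let $p$ be odd and $x$ an odd cohomology class of a space. There are odd cochains $a_1,\dots,a_{p-1}$ such that $a_1$ represents $x$, the coboundary of $a_j$ is $\pm\sum_i a_ia_{j-i}$, and $\sum_i a_ia_{p-i}$ represents $\pm\theta x$.

### 2.2. An upper bound for the $E_2$-terms

A *$\theta$-algebra* is an algebra that vanishes in degree 1 and has an additive operation $\theta$ on odd elements such that

$$|\theta a|=p(|a|-1)+2,\qquad \theta(ab)=\theta(a)b^p\quad(b\text{ even}).$$

The free $\theta$-algebras are the algebras $\Lambda(x_i)\otimes k[\theta x_i,y_j]$. So $P_\bullet$ is a levelwise free resolution of $A$, both as an algebra and as a $\theta$-algebra.

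In either category, for any functor $F$ to vector spaces, $\pi_*F(P_\bullet)$ is independent of the levelwise free resolution. Indeed, a cofibrant resolution maps to any other and induces an isomorphism. This is standard; compare [BO1, Theorem 6.4].

For a $\theta$-algebra $P$, define $\omega(P)=\bigoplus_s\omega^s(P)$ as in (F2), but with the relations $(da)^p=0$ and $d\theta a=0$. Here $s$ counts the factors $da$. If $P$ is free, it suffices to impose these relations on generators, so $\omega(P)$ has the basis in (F2). If $P$ is polynomial, $\omega(P)$ is the de Rham complex $\Omega_P$. Put

$$h(P)=H(\omega(P)[u],ud).$$

Let $G_s\overline\Omega(P)$ be the span of the elements $a_0\,da_1\cdots da_j$ with $j\le s$.

**Lemma 6.** For the cohomology $P$ of a GEM, $\operatorname{gr}^G\overline\Omega(P)=\omega(P)$ naturally. Moreover,

$$\hat E_2\preceq\pi_*\omega(P_\bullet),\qquad E_2\preceq\pi_*h(P_\bullet).$$

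*Proof.* Comparing bases gives the first assertion, and hence the first inequality.

By the Künneth formula, the algebra $H(\omega(P),d)$ is generated by the classes $y_j^p$, $y_j^{p-1}dy_j$, $\theta x_i$ and $x_i(dx_i)^{p-1}$. Each is the leading term of a cycle of $\overline\Omega(P)$. The only corrections needed are $x_i(dx_i)^{p-1}-\lambda x_i$ and, for $p=2$, $y_jdy_j+\lambda y_j$. Boundaries also lift.

So passing to $\operatorname{gr}^G$ commutes with taking cycles. By counting dimensions it also commutes with taking boundaries and homology. Now apply (F3). ∎

## 3. Proof of Theorem 3

We combine the $p$-fold iteration of loops, used in [BO3] for the Morse spectral sequence, with Lannes's functor $T$. This is the left adjoint of $H^*BC_p\otimes-$ on unstable modules, and it is exact. If a connected space $Z$ has finitely many nonzero homotopy groups, all finite $p$-groups, then $TH^*Z\cong H^*\mathrm{Map}(BC_p,Z)$ [La, Mo].

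Let $E'$ be the spectral sequence of $LY^\bullet_{hC_p}$. Fix a cocycle $v$ generating $H^1BC_p$. By Leray–Hirsch, for a $\mathbb T$-space $W$ the map $(a,b)\mapsto a+v\cup b$ is a natural quasi-isomorphism

$$C^*(W_{h\mathbb T})\oplus C^{*-1}(W_{h\mathbb T})\to C^*(W_{hC_p}).$$

Thus $E'=E\oplus vE$, and column $m$ of $E'_2$ consists of permanent cycles.

Iteration identifies $LY$ with $(LY)^{C_p}$. This gives a natural map $e:BC_p\times LY\to Z:=LY_{hC_p}$.

*Claim.* The adjoint $TH^*Z\to H^*LY$ of $e^*$ is split surjective, naturally for all maps of spaces between GEMs.

Let $T_1H^*Z$ be the natural summand of $TH^*Z$ cut out by the identity component of $\mathrm{Map}(BC_p,BC_p)$. That component is equivalent to $BC_p$. The fibre of $\mathrm{Map}(BC_p,Z)$ over the identity is

$$(LY)^{hC_p}\simeq\mathrm{Map}(S^1/C_p,Y)=(LY)^{C_p}.$$

Hence the adjoint of $e\circ(\mathrm{mult}\times1):BC_p\times BC_p\times LY\to Z$ identifies $BC_p\times LY$ with the part of $\mathrm{Map}(BC_p,Z)$ over the identity component.

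The resulting natural map $T_1H^*Z\to H^*(BC_p\times LY)$ is therefore an isomorphism when $Y$ is a finite product of Eilenberg–Mac Lane spaces. Since $T$ preserves colimits, it is an isomorphism for every GEM. Restriction from $BC_p\times LY$ to $LY$ is naturally split. This proves the claim.

By exactness of $T$, the adjoint of

$$e^*:{E'}_2^{-m,*}\to H^*BC_p\otimes\hat E_2^{-m,*}$$

is surjective. Write $e^*z=\sum c_i\otimes z_i$, where the $c_i$ form a basis of $H^*BC_p$. As $z$ varies, the $z_i$ span a submodule over the Steenrod algebra, by the Cartan formula. The adjoint factors through this submodule, so the $z_i$ span $\hat E_2^{-m,*}$.

Finally, $e$ induces a map of spectral sequences $E'\to H^*BC_p\otimes\hat E$. Since each $z$ is a permanent cycle, so is each $z_i$. ∎

## 4. Slopes and complete intersections

Define the *slope* of a simplicial graded vector space by

$$\operatorname{sl}V=\inf\{a\ge0:\text{ for some }b,\ \pi_mV^t=0\text{ whenever }t>am+b\}.$$

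We use the same term for bigraded vector spaces. The slope of a finite tensor product is at most the largest slope of a factor.

Let $S(n,t)$ be the free simplicial algebra on $K(k,n)$ placed in internal degree $t$. It is also graded by *weight*, meaning polynomial degree. Put $\nu(t)=t/2$ for even $t$ and $\nu(t)=t$ for odd $t$. Call $(n,t)$ *large* if $t$ is even and $n\ge2$, or $t$ is odd and $n\ge1$.

We use the décalage equivalences [Il, I.4.3.2]

$$\mathrm{Sym}^j(V[1])\simeq\Lambda^j(V)[j],\qquad \Lambda^j(V[1])\simeq\Gamma^j(V)[j].\tag{1}$$

They show that $\pi_mS^j(V)=0$ for $m<j$ if $\pi_0V=0$. They also show that, for even $t$, $S(1,t)$ is acyclic in weights $\ge2$.

**Lemma 7.** Let $(n,t)$ be large. In weight $j\ge1$, the homotopy of $S(n,t)$ vanishes below degree $n+2(j-1)$ if $t$ is even, and below degree $n+j-1$ if $t$ is odd. It is nonzero in that degree when $j$ is a power of $p$. Hence $\operatorname{sl}S(n,t)=\nu(t)$.

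*Proof.* By (1), the weight $j$ part is $\Gamma^j(K(k,n-2))[2j]$ or $\Gamma^j(K(k,n-1))[j]$, respectively. The object $\Gamma^jK(k,r)$ is zero in simplicial degrees below $r$, which gives the vanishing.

If $j$ is a power of $p$, the iterated Verschiebung $\Gamma^jK(k,r)\to K(k,r)$ is surjective. Its kernel is zero in simplicial degrees below $r$, so it is surjective on $\pi_r$. ∎

Let $D_*=\pi_*QP_\bullet$ be the André–Quillen homology of $A$. The spaces $D_0$ and $D_1$ record minimal generators and minimal relations. If $A$ is finite-dimensional, it has a free resolution that is finitely generated in each level, so each $D_n$ is finite-dimensional.

**Proposition 8.** If $A$ is finite-dimensional and $D_*$ is bounded in internal degree, then $A$ is a complete intersection.

For strictly commutative $A$ this follows from Quillen's conjecture, proved by Avramov [Av] and, in positive characteristic, also by Turner [Tu]. We need to allow odd elements, so we give a proof. Like Turner's, it compares growth along a cell decomposition.

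*Proof.* **Step 1: cells.** For a levelwise free simplicial algebra $K$, let $K(t)$ be the subalgebra generated in internal degrees $\le t$. Then $K$ is levelwise free over $K(t)$, and

$$K(t)=K(t-1)\otimes_{S(K(t-1)^t)}S(K^t).$$

So, up to weak equivalence, $K(t)$ arises from $K(t-1)$ by attaching one $(n,t)$-cell for each basis element of $\pi_nQK^t$. Attaching such a cell means taking the homotopy cofibre of a map from $S(n-1,t)$, or tensoring with $S(0,t)$ if $n=0$. A cell with zero attaching class contributes a tensor factor $S(n,t)$.

The algebra $P_\bullet$ has finitely many cells of each internal degree $t$. This follows by induction, since $\pi_*P^t=A^t$ and $\pi_*P(t-1)^t\preceq\pi_*S(QP(t-1))^t$ are finite-dimensional. By hypothesis it therefore has finitely many cells in total.

Suppose no cell is large. Take a minimal presentation $A=S/(f_1,\dots,f_r)$. The $f_l$ are even, and $D_n=0$ for $n\ge2$. So the map

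$$S\otimes^{\mathbf L}_{k[w_1,\dots,w_r]}k\to A,\qquad w_l\mapsto f_l,$$

is an isomorphism on André–Quillen homology. Filtering free models by powers of their augmentation ideals shows that it is a weak equivalence. Hence the $f_l$ form a regular sequence, and we are done.

Assume from now on that large cells exist, and let $\mu$ be the maximum of $\nu(t)$ over them. We derive a contradiction.

**Step 2: removing cells.** Lift a basis of $D_0^{\rm even}$ to elements $y_j\in P_0$, and put $K=P_\bullet\otimes_{k[y_j]}k$. Its cells are those of $P_\bullet$ other than the even 0-cells. Its homotopy $\mathrm{Tor}^{k[y_j]}(A,k)$ is finite-dimensional.

We claim that $\pi_*K(2\mu)$ is finite-dimensional. Cells of degree $>2\mu$ are not large, so they are odd 0-cells or even 1-cells. Remove them one at a time.

Attaching an odd 0-cell to $K'$ tensors it with an exterior algebra, so removing it preserves finite-dimensionality. Attaching an even 1-cell forms the cone of multiplication by some $f\in\pi_0K'$ of positive degree. This $f$ is nilpotent, because $\pi_0K'$ is generated by odd elements. So if $\pi_*K'/f\pi_*K'$ is finite-dimensional, then so is $\pi_*K'$. This proves the claim.

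**Step 3: an upper bound.** Set

$$K''=\begin{cases}K(2\mu-1)&p=2,\\ K(\mu)&p\text{ odd},\ \mu\text{ even},\\ K(\mu-1)&p\text{ odd},\ \mu\text{ odd},\end{cases}\qquad J=K(2\mu)\otimes_{K''}k.$$

For every cell $(n,t)$ of $K''$, the pair $(n+1,t)$ is large and $\nu(t)<\mu$.

In $J\simeq\mathrm{Bar}(K(2\mu),K'',k)$, filter $K(2\mu)$ by internal degree. Then filter $K''$ by powers of its augmentation ideal. This gives

$$\pi_*J\preceq\pi_*K(2\mu)\otimes\bigotimes_{\text{cells }(n,t)\text{ of }K''}\pi_*S(n+1,t).$$

By Step 2 and Lemma 7, $\operatorname{sl}J<\mu$.

**Step 4: a lower bound.** We show that $\operatorname{sl}J\ge\mu$. Every large cell with $\nu(t)=\mu$ is a cell of $J$.

In the first two cases of Step 3, $J$ has no decomposables in degrees $\le2\mu$. So $J=S(QJ)$, and Lemma 7 gives the bound.

In the third case, $J'=J(2\mu-1)$ equals $S(QJ')$. Put $V=J^\mu$. The remaining cells of $J$ have degree $2\mu$ and are attached along classes in $\pi_*S^2V$.

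If $\pi_nV=0$ for all $n\ge1$, then $J$ has a large cell $(n,2\mu)$. Its attaching class lies in $\pi_{n-1}S^2V=0$. Thus $S(n,2\mu)$ is a tensor factor of $J$, and the bound follows.

Otherwise $S(n,\mu)$ is a retract of $J'$ for some $n\ge1$. Write $\Sigma J=\mathrm{Bar}(k,J,k)$. The functor $\Sigma$ preserves homotopy pushouts, and $\Sigma S(n,t)\simeq S(n+1,t)$. The natural suspension map $\pi_mJ_+\to\pi_{m+1}\Sigma J$ kills products. Since $p$ is odd, $\pi_*S^2V$ is spanned by products. So $\Sigma J$ arises from $\Sigma J'$ by attaching cells trivially, and $\pi_*S(n+1,\mu)\to\pi_*\Sigma J$ is injective.

Let $q$ be a power of $p$. By Lemma 7, $\Sigma S(n,\mu)$ has a nonzero class of weight $q$ and homotopy degree $n+q$. By the same lemma, bar words of length $i$ and weight $q$ contribute only in degrees $\ge in+q$. So this class is the suspension of a class in $\pi_{n+q-1}S(n,\mu)$. By naturality, the latter has nonzero image in $\pi_{n+q-1}J^{q\mu}$. Letting $q\to\infty$ gives $\operatorname{sl}J\ge\mu$, contradicting Step 3. ∎

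## 5. Proof of Theorem 1

In this section $A$ is finite-dimensional, with top degree $t_0$. Let $N$ be $QP_\bullet/\theta QP_\bullet^{\rm odd}$, with internal degrees lowered by one. By (F1), $\theta$ is injective on $QP_\bullet^{\rm odd}$. Hence each $\pi_nN$ is finite-dimensional.

**Lemma 9.** There is a constant $c$ such that $\pi_m\omega^s(P_\bullet)=0$ for $s>pm+c$. Each column of $\hat E_2$ is finite-dimensional.

*Proof.* Let $S_{<p}(N)$ be $S(N)$ modulo the $p$-th powers of elements of $N$. It equals $k\otimes_{P_\bullet}\omega(P_\bullet)$. Filtering by the degree of the coefficient in $P_\bullet$ gives

$$\pi_*\omega^s(P_\bullet)\preceq A\otimes\pi_*S^s_{<p}(N).$$

Write $N\simeq\pi_0N\oplus N'$ with $\pi_0N'=0$. The algebra $S_{<p}(\pi_0N)$ vanishes in weights above $c=p\dim\pi_0N$.

The $p$-th powers form a copy $N''$ of $N'^{\rm even}$ in weight $p$, and $S(N')$ is levelwise free over $S(N'')$. So

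$$S_{<p}(N')\simeq\mathrm{Bar}(S(N'),S(N''),k).$$

By (1), the weight $s$ part has no homotopy below degree $s/p$. This proves the first assertion.

The second follows from Lemma 6, because $N$ is homotopy equivalent to a levelwise finite-dimensional object. ∎

For a simply connected space $Y$ of finite type, let $M(Y)$ be the normalized total complex of $s\mapsto C^*(Y^{\times(s+1)})$, the usual cosimplicial model of the free loop space. It is naturally quasi-isomorphic to $C^*LY$ [Jo]. Let $G_sM$ be its filtration by simplicial degree $\le s$.

**Lemma 10.** For a GEM $Y$ with cohomology $P$, the map

$$H^*(M/G_sM)\to H^*(M/G_{s+p}M)$$

factors through $\overline\Omega(P)/G_{s+p}\overline\Omega(P)$. The factorization is natural for all maps of spaces between GEMs.

*Proof.* The group structure splits the cosimplicial model as $Y$ times the cobar model of $\Omega Y$. So the spectral sequence of the filtration $G$ is $P$ tensored with the Eilenberg–Moore spectral sequence of $\Omega Y$. For a primitive class $a$, the class $da$ corresponds to the cohomology suspension of $a$.

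The second page is therefore

$$P\otimes\Lambda([y_j],[\theta x_i])\otimes\Gamma([x_i]).$$

For $p=2$ it is generated in filtration $\le1$, so there are no further differentials. For odd $p$, (K) gives the classical differentials

$$d^{p-1}\gamma_n[x_i]=\pm[\theta x_i]\,\gamma_{n-p}[x_i].$$

The resulting page is generated in filtration $\le1$, and has the basis in (F2).

Two facts follow. First, the image of $H^*G_sM$ in $H^*M$ is $G_s\overline\Omega(P)$. Second, since all differentials have length less than $p$, the group $I_s=\ker(H^*G_sM\to H^*M)$ maps to zero in $I_{s+p}$. The lemma now follows from the natural exact sequences

$$0\to\overline\Omega(P)/G_s\overline\Omega(P)\to H^*(M/G_sM)\to I_s^{*+1}\to0.\qquad∎$$

**Proposition 11.** $\hat E_\infty$ has finite slope.

*Proof.* Let $\mathcal M$ be the direct-sum total complex of $M(Y^\bullet)$. Its filtration $F_m$ by resolution degree gives $\hat E$. It also carries the filtration $G_s$.

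By Eilenberg–Zilber, the cohomology of $G_s\mathcal M/G_{s-1}\mathcal M$ is $A\otimes A_+^{\otimes s}$, with degrees lowered by $s$. Hence

$$H^nG_s\mathcal M=0\qquad\text{for }n>(s+1)t_0.\tag{2}$$

Fix $m$ and let $s\ge pm+c$. By Lemmas 6 and 9, $(\overline\Omega/G_{s+p}\overline\Omega)(P_\bullet)$ has no homotopy in degrees $\le m$. By Lemma 10, the map $\mathcal M/G_s\to\mathcal M/G_{s+p}$ is then zero on columns $0,\dots,m$ of the $E_2$-terms for the filtration $F$. So on cohomology it sends $F_j$ into $F_{j-1}$ for all $j\le m$.

Composing $m+1$ such maps shows that $F_mH^*\mathcal M$ maps to zero in $H^*(\mathcal M/G_{s'})$, where $s'=pm+c+p(m+1)$. Thus $F_mH^*\mathcal M$ lies in the image of $H^*G_{s'}\mathcal M$. By (2),

$$\hat E_\infty^{-m,t}=0\qquad\text{for }t-m>(2pm+p+c+1)t_0.\qquad∎$$

**Proposition 12.** If $\hat E_2$ has finite slope, then $A$ is a complete intersection.

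*Proof.* Put $\mathcal U=k\otimes_{P_\bullet}\overline\Omega(P_\bullet)$. Since $\overline\Omega(P_m)$ is free over $P_m$, the bar construction gives

$$\pi_*\mathcal U\preceq\bigoplus_{i\ge0}A_+^{\otimes i}[i]\otimes\hat E_2.$$

So $a=\operatorname{sl}\mathcal U$ is finite. By (F2),

$$\mathcal U=S(N^{\rm odd})\otimes U(W),\qquad W=N^{\rm even},\qquad U(W)=S(W)/(w^p-\lambda w).$$

By (F1), $W$ is a levelwise free $k[\lambda]$-module, on which $\lambda$ multiplies degrees by $p$.

Let $n\ge1$. A nonzero class of degree $t$ in $\pi_nN^{\rm odd}$ makes $S(n,t)$ a homotopy retract of $\mathcal U$. By Lemma 7, $t\le a$.

Next consider $W$. Graded $k[\lambda]$-modules have projective dimension at most one. So $W$ is homotopy equivalent to the sum of shifted free resolutions of its homotopy modules. These modules are finite-dimensional, hence sums of cyclic modules.

A summand $k[\lambda]x/(\lambda^rx)$ of $\pi_nW$, with $r\ge1$, thus gives a homotopy retract $W'$ of $W$. Its normalized complex is

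$$k[\lambda]y\to k[\lambda]x,\qquad y\mapsto\lambda^rx,$$

in degrees $n+1$ and $n$.

The functor $U$ preserves pushouts and takes the free $k[\lambda]$-module on $V$ to $S(V)$. So $U(W')$ arises from $S(n,|x|)$ by attaching an $(n+1,|y|)$-cell along $x^{p^r}$. This attaching class is zero, because $\pi_nS(n,|x|)$ vanishes in weights $\ge2$ by (1) and Lemma 7.

Hence $S(n+1,|y|)$ is a homotopy retract of $\mathcal U$, and $|y|\le2a$. All elements of our cyclic summand have degree less than $|y|$.

We have shown that $\pi_*N$ is bounded in internal degree. For $p=2$ this bounds $D_*$. For odd $p$, the bound on $\pi_*W$ bounds $D_*^{\rm odd}$. The exact sequence

$$0\to QP_\bullet^{\rm odd}\xrightarrow{\theta}QP_\bullet^{\rm even}\to N^{\rm odd}\to0$$

then bounds $D_*^{\rm even}$. Apply Proposition 8. ∎

*Proof of Theorem 1.* Suppose only finitely many columns of $\hat E$ support nonzero differentials. Differentials lower $m$, so $\hat E_2=\hat E_\infty$ outside finitely many columns. By Lemma 9 and Proposition 11, $\hat E_2$ has finite slope. Proposition 12 then contradicts the hypothesis on $A$. The statement for $E$ follows from Theorem 3. ∎

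## 6. Proof of Theorem 2

Let $(\mathrm{CH}(A),b,B)$ be the normalized Hochschild complex with Connes's operator. Its homology is $HH(A)$, and $HC^-(A)$ is the homology of $(\mathrm{CH}(A)[u],b+uB)$. We grade both by total cohomological degree. Jones's theorem [Jo] and formality give

$$H^*LX\cong HH(A),\qquad H^*(LX_{h\mathbb T})\cong HC^-(A).\tag{3}$$

These spaces have finite type. It therefore suffices to show that the upper bounds of Lemma 6 have the same dimensions in each total degree.

Formality also implies that $\theta=0$ on $A$. Indeed, the cochains in (K) define a map from a cofibrant dg algebra, so they can be transported along quasi-isomorphisms to $A$. There, $\sum a_ia_{p-i}=0$ by graded commutativity.

### 6.1. Collapse of $\hat E$

Write $A=S/(f_l)$ minimally, with $S=\Lambda(x_i)\otimes k[y_j]$. Let $S'=S[z_i]$ be the free $\theta$-algebra with $z_i=\theta x_i$. Map a polynomial algebra $k[w]$ to $S'$ by sending its variables to the regular sequence $(f_l,z_i)$. Then

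$$R_\bullet=\mathrm{Bar}(S',k[w],k)$$

is a free $\theta$-algebra resolution of $A$, and

$$\pi_*\omega(R_\bullet)=\mathrm{Tor}^{k[w]\otimes\Lambda(dw)}(\omega(S'),k).$$

Since $\omega(S')$ is free over $k[w]$, this is the homology of

$$A\otimes\Lambda(dy_j)\otimes k[dx_i]/((dx_i)^p)\otimes\Gamma(\zeta_i,\tau_l),\qquad\partial\gamma_n(\tau_l)=df_l\,\gamma_{n-1}(\tau_l).\tag{4}$$

The differential vanishes on the other factors. The classes $\tau_l$ and $\zeta_i$ have simplicial degree one, and total degrees $|f_l|-2$ and $p|dx_i|$.

Identify $k[dx_i]/((dx_i)^p)\otimes\Gamma(\zeta_i)$ with $\Gamma(dx_i)$ by $\gamma_n(\zeta_i)\mapsto\gamma_{pn}(dx_i)$. This preserves total degree, and turns (4) into the usual complex for $HH(A)$; compare [Co]. We recall why that complex computes $HH(A)$, also when there are odd generators.

Let $\mathcal T=S^e\otimes\Lambda(dy_j)\otimes\Gamma(dx_i)$ be the Koszul–Tate resolution of $S$ over $S^e=S\otimes S$. Choose $g_l\in\mathcal T_1$ with boundary $f_l\otimes1-1\otimes f_l$. Its image in $S\otimes_{S^e}\mathcal T$ is $df_l$. Since $S$ is free over $k[f_l]$,

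$$H(A^e\otimes_{S^e}\mathcal T)=\mathrm{Tor}^{k[f_l]^e}(k,S)=A\otimes\Lambda(g_l).$$

Adjoining divided power variables $\tau_l$ that kill the $g_l$ gives a free $A^e$-resolution of $A$ [Ta]. Tensoring it with $A$ gives (4).

By Lemma 6 and (3), $\hat E$ collapses.

### 6.2. A criterion for the collapse of $E$

For a $\theta$-algebra $A$ with any free resolution $R_\bullet$, let $\mathcal D(A)$ be the total complex of $(\omega(R_\bullet)[u],ud)$. Up to quasi-isomorphism of dg $k[u]$-modules it is independent of the resolution. Consider two properties.

- **(S)** For some free resolution, the projection from the $d$-cycles of $\omega(R_\bullet)$ onto $H(\omega(R_\bullet),d)$ has a simplicial linear section.
- **(M)** $H\mathcal D(A)\cong HC^-(A)$ as graded $k[u]$-modules.

A section as in (S) gives a levelwise quasi-isomorphism $(h(R_\bullet),0)\to(\omega(R_\bullet)[u],ud)$. Hence $\pi_*h(R_\bullet)\cong H\mathcal D(A)$. By Lemma 6 and (3), **(S) and (M) imply that $E$ collapses**. For this conclusion, an isomorphism of graded vector spaces in (M) suffices.

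Both properties are preserved by tensor products. For (S), tensor the sections. For (M), both $\mathcal D(-)$ and $\mathrm{CH}(-)[u]$ take tensor products to derived tensor products over $k[u]$, by Eilenberg–Zilber and the cyclic Künneth theorem [HJ]. A dg $k[u]$-module is determined up to quasi-isomorphism by its homology module, since $k[u]$ has global dimension one.

Theorem 2 therefore follows from the next three lemmas.

**Lemma 13.** For odd $p$, the algebra $\Lambda(x)$ with $x$ odd and $\theta=0$ satisfies (S) and (M).

*Proof.* For the resolution of §6.1,

$$\omega(R_m)=\big(\Lambda(x)\otimes k[dx]/(dx)^p\big)\otimes\big(k[z]\otimes\Omega_{k[w]}^{\otimes m}\big),\qquad dz=0.$$

The cycles

$$\Lambda(x(dx)^{p-1})\otimes k[z]\otimes\big(k[w^p]\otimes\Lambda(w^{p-1}dw)\big)^{\otimes m}$$

form a simplicial subspace that maps isomorphically onto the homology. This proves (S).

The first tensor factor contributes to $H\mathcal D$ the module

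$$k[u]\{1,\ x(dx)^{p-1}\}\oplus k\{dx,\dots,(dx)^{p-1}\}.$$

The second factor has homotopy $\Gamma(\zeta)$, which lies in even total degrees. So it contributes the free module $\Gamma(\zeta)[u]$.

On the other hand, $\mathrm{CH}(\Lambda(x))$ has basis $\gamma_n=1[x|\cdots|x]$ and $x\gamma_n$, with $b=0$ and $B(x\gamma_{n-1})=n\gamma_n$. Therefore

$$HC^-(\Lambda(x))=k[u]\{\gamma_{pj},\ x\gamma_{pj+p-1}:j\ge0\}\oplus k\{\gamma_n:p\nmid n\}.$$

Since $|\zeta|=|\gamma_p|$, this proves (M). ∎

**Lemma 14.** An even liftable algebra satisfies (S).

*Proof.* We use the divided Frobenius of Mazur and Deligne–Illusie [DI].

A lift $(\tilde A,\phi)$ is a graded $\delta$-ring, with $\delta a=(\phi a-a^p)/p$. The free $\delta$-ring on $y$ is the polynomial ring $\mathbb Z_p[y,\delta y,\delta^2y,\dots]$ [Joy]. The cotriple resolution of $\tilde A$ therefore consists of graded polynomial rings with compatible Frobenius lifts. By flatness, its reduction $R_\bullet$ is a polynomial resolution of $A$.

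On $j$-forms, the map $\phi/p^j$ reduces to

$$a_0\,da_1\cdots da_j\mapsto a_0^p\prod_i(a_i^{p-1}da_i+d\delta\tilde a_i),$$

where $\tilde a_i$ lifts $a_i$. This map is simplicial and takes values in closed forms. It induces the inverse Cartier isomorphism $\Omega^j_{R_\bullet}\to H^j(\Omega_{R_\bullet})$. Precomposing it with the Cartier isomorphism gives the section. ∎

**Lemma 15.** Let $A$ be an even complete intersection with $e$ generators. If $e\le2p-2$, then $H\mathcal D(A)\cong HC^-(A)$ as graded vector spaces. If $e\le2p-3$, then (M) holds.

The use of Adams operations to exclude differentials is standard; compare [ABM].

*Proof.* Use the polynomial resolution $R_\bullet$ of §6.1. The total complex of $\mathrm{CH}(R_\bullet)[u]$ computes $HC^-(A)$. It splits according to the degree $t$ inherited from $R_\bullet$. Define the homological degree

$$n=\text{Hochschild degree}+\text{simplicial degree}-2(\text{exponent of }u).$$

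The cohomological degree is then $t-n$.

Filter the complex by the subcomplexes

$$F^i=\bigoplus_{j\ge0}\big(\tau_{\ge i+j}\mathrm{CH}(R_\bullet)\big)u^j,\qquad i\in\mathbb Z,$$

where $\tau$ is the canonical truncation for $b$. The filtration is finite for fixed $t$ and $n$.

By the Hochschild–Kostant–Rosenberg theorem for polynomial algebras, $F^i/F^{i+1}$ is naturally quasi-isomorphic to the total complex of $(\bigoplus_j\Omega_{R_\bullet}^{i+j}u^j,ud)$. We obtain a spectral sequence from $H\mathcal D(A)$ to $HC^-(A)$, compatible with $u$.

By (4), $\pi_m\Omega^s_{R_\bullet}$ is a subquotient of $A\otimes\Lambda^{s-m}(dy_j)\otimes\Gamma^m(\tau_l)$. It vanishes unless $0\le s-m\le e$. Consequently

$$H_n(F^i/F^{i+1})=0\qquad\text{unless }0\le2i-n\le e.\tag{5}$$

Let $g$ be a positive integer generating $k^\times$. The normalized Hochschild complex of a commutative algebra has a natural Adams operation $\psi$ [Lo, §§4.5–4.6]. It commutes with $b$, satisfies $\psi B=gB\psi$, and acts by $g^s$ on $s$-forms. Extend it by $\psi(cu^j)=g^{-j}\psi(c)u^j$. This is a filtered chain map, and it acts by $g^i$ on $H(F^i/F^{i+1})$.

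A nonzero differential must therefore raise $i$ by a positive multiple of $p-1$. It lowers $n$ by one, so it raises $2i-n$ by at least $2p-1$. By (5) this is impossible if $e\le2p-2$.

Now suppose $e\le2p-3$. For each $n$, (5) allows at most $p-1$ consecutive values of $i$, and their eigenvalues $g^i$ are distinct. So the generalized eigenspaces of $\psi$ split the filtration of $HC^-_n(A)$. Multiplication by $u$ sends the $g^i$-eigenspace in degree $n$ to the $g^{i-1}$-eigenspace in degree $n-2$. The splitting is therefore $k[u]$-linear. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 4.* Necessity is Theorem 1. For sufficiency, let $A=S/(f_l)$ be a complete intersection.

Suppose first that $p$ is odd and $\dim X\le p$. By Anick's theorem [An], as stated in [Me], $C^*X$ is quasi-isomorphic to a commutative dg algebra. Choose cocycles in that algebra representing the generators, and cochains bounding the relations. This defines a quasi-isomorphism from the Koszul complex of $(f_l)$ over $S$, which is also quasi-isomorphic to $A$.

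So $X$ is formal under either hypothesis, and $\hat E$ collapses by Theorem 2.

Now let $A=k[y_1,\dots,y_e]/(f_1,\dots,f_e)$ be minimally presented, with top degree at most $4p-4$. Write $f_l=\sum a_{lj}y_j$. The element $\det(a_{lj})$ generates the socle of $A$ [BH, §2.3] and has degree at least $2e$. So $e\le2p-2$.

Lift the $f_l$ to homogeneous polynomials over $\mathbb Z_p$. The quotient $\tilde A$ is flat and vanishes above degree $4p-4$. Each $f_l$ has degree at least 4, so $y_j\mapsto y_j^p$ sends its lift to zero in $\tilde A$. Thus $A$ is liftable, and Theorem 2(a) applies. ∎

*Proof of Corollary 5.* (1) Each factor has cohomology generated by one element, with some top degree $t_0$. Take a cochain model with $C^0=k$. Divide by the acyclic ideal consisting of $C^{>t_0}$ and a complement of the cocycles in $C^{t_0}$. A cocycle representing the generator defines a quasi-isomorphism from the cohomology to this quotient. So each factor is formal, and the product is formal by Eilenberg–Zilber. Theorem 2(b) applies, since $1\le2p-3$.

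(2) Products in $A_+$ vanish. With $e$ even and $o$ odd generators, $A$ has $\binom{e+1}2+eo+\binom o2$ minimal relations. A finite-dimensional complete intersection has exactly $e$, and equality forces $e+o\le1$. Apply Theorem 1.

(3) In a strictly unital minimal $A_\infty$-model, the operation $m_n$ with $n\ge3$ takes $A_+^{\otimes n}$ to degrees $\ge n+2>4$. So the manifold is formal.

By Poincaré duality, $A$ is Gorenstein. If $b_2\le2$, it has embedding dimension at most two, so it is a complete intersection by Serre's theorem on Gorenstein rings of codimension two. Conversely, if $A$ is a complete intersection, the socle argument above gives $2b_2\le4$. Since $4\le4p-4$, Corollary 4 applies. ∎
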